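\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\dom}{dom}
\newcommand{\J}{\mathcal J}

\title{Cuntz-like Algebras and the Poisson Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Renault proved that the groupoid of a partial local homeomorphism is
amenable, and that the Cuntz-Krieger algebra of an infinite matrix is the
C$^*$-algebra of such a groupoid. We give short direct proofs of both
results. Amenability comes from following the forward orbit of a point and
stopping at a random time. The operator form of this device, which is
Popescu's Poisson kernel, shows that every Cuntz-Krieger family is weakly
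contained in the regular representations of the groupoid. No countability
assumption is needed.
\end{abstract}

\section{Introduction.}

The Cuntz-Krieger algebra of a finite matrix \cite{ck} can be defined by
generators and relations, or as the C$^*$-algebra of the groupoid of a
one-sided Markov shift. The first description says what its representations
are, and the second gives access to its structure. Exel and Laca \cite{el}
found the relations suited to an arbitrary infinite matrix, and Renault
\cite{ren} extended the second description to their algebras by allowing the
shift to be partially defined. His result has two parts. The groupoid
$G(X,T)$ of any partial local homeomorphism is amenable
\cite[Proposition~2.4]{ren}. When $T$ is a Markov shift, the C$^*$-algebra of
this groupoid is universal for the Cuntz-Krieger relations
\cite[4.5, 4.6 and 4.8]{ren}. We give simpler proofs of both parts.

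Amenability is treated in Section~2. The original proof shows that the kernel
of the cocycle $G(X,T)\to\mathbf Z$ is measurewise amenable, applies a theorem
on extensions, and then appeals to the equivalence of measurewise and
topological amenability \cite{adr}. The later proofs in \cite{sw,rw} also
start from this kernel and use a permanence theorem. When $T$ is everywhere
defined, there is a familiar shortcut, which is to average along forward
orbits. In general these averages jump at the boundary of the domain. They
give only Borel amenability, and one needs \cite{ren:borel} to conclude. We
remove the jump by stopping with a probability which depends continuously on
the point and equals one off the domain. The closest earlier construction is
that of Exel \cite[Section~3]{exel}, who uses Ces\`aro averages of stopped
words for partial representations of free groups, where the cutoffs are
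projections. For random walks as a source of approximately invariant means,
see \cite{kai}.

The universal property is proved in Section~3. In \cite{ren}, following
\cite{kprr}, one starts from a Cuntz-Krieger family, shows that it generates an
inverse semigroup, identifies the spectrum of the idempotents with a space of
paths, finds a normal form for the elements of the semigroup, and checks that
the resulting map on $C_c(G)$ is well defined and multiplicative. Other routes
to the structure of these algebras go through partial crossed products by free
groups \cite{el}, or through approximation by finite graphs and the
gauge-invariant uniqueness theorem \cite{rs}. We use none of these steps. We
write down an isometry which almost intertwines the given family with a sum of
regular representations, and the theorem follows from the resulting norm
inequality. This isometry is an adaptation of the Poisson kernel of Popescu
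\cite{pop}, which Skalski and Zacharias \cite{sz} have extended to graphs. In
those papers it takes values in a Fock space and leads to Toeplitz algebras.
Our contribution is to base it at finitely many well-chosen points of the shift
space, so that it takes values in regular representations of the groupoid
itself. As in \cite{rs}, we handle only finitely many generators at a time.

Apart from the definition of the C$^*$-algebras of an \'etale groupoid, the
only result that we quote is the general fact that amenability implies
nuclearity and the equality of the full and reduced algebras. The universal
property is proved without it. The criteria for uniqueness, simplicity and pure
infiniteness in \cite{ren} are applications of the two results proved here and
of general theorems on groupoids; we do not repeat them.

\section{Singly generated dynamical systems and their C$^*$-algebras.}

We use the terminology of \cite{ren}.

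\begin{defn}
A \emph{singly generated dynamical system} (SGDS) $(X,T)$ consists of a locally
compact Hausdorff space $X$ and a local homeomorphism $T$ from an open set
$U\subset X$ onto an open subset of $X$. Its groupoid is
\[
G=G(X,T)=\{(x,m-n,y): x\in\dom T^m,\ y\in\dom T^n,\ T^mx=T^ny\},
\]
where $m,n\ge0$, with range $r(x,k,y)=x$, source $s(x,k,y)=y$ and product
$(x,k,y)(y,l,z)=(x,k+l,z)$. A base of its topology is given by the sets
\[
\mathcal U(W;m,n;W')=\{(x,m-n,y):x\in W,\ y\in W',\ T^mx=T^ny\},
\]
where $W\subset\dom T^m$ and $W'\subset\dom T^n$ are open.
\end{defn}

This groupoid is locally compact, Hausdorff and \'etale. We identify $x$ with
the unit $(x,0,x)$ and put $G^x=r^{-1}(x)$, $G_y=s^{-1}(y)$. The full
C$^*$-algebra of $G$ is denoted by $C^*(X,T)$. The reduced norm is
$\|f\|_r=\sup_y\|\lambda_y(f)\|$, where $\lambda_y$ is the representation of
$C_c(G)$ on $\ell^2(G_y)$ by left convolution. For a function $g$ on $G$, we
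write $g^x$ for its restriction to $G^x$. Left translation by $\gamma$ is an
isometry from $\ell^1(G^{s(\gamma)})$ onto $\ell^1(G^{r(\gamma)})$.

\begin{defn}
The groupoid $G$ is \emph{amenable} if, for every compact set $C\subset G$ and
every $\varepsilon>0$, there is a nonnegative $g\in C_c(G)$ such that
$\|g^x\|_1\le1$ for all $x$ and
\[
\|g^{r(\gamma)}\|_1\ge1-\varepsilon,\qquad
\|\gamma g^{s(\gamma)}-g^{r(\gamma)}\|_1\le\varepsilon\qquad(\gamma\in C).
\]
\end{defn}

The full and reduced C$^*$-algebras of an amenable locally compact Hausdorff
\'etale groupoid coincide and are nuclear \cite[5.6.17 and 5.6.18]{bo}.

\begin{thm}\label{amenable}
For every SGDS $(X,T)$, the groupoid $G(X,T)$ is amenable. Consequently its
full and reduced C$^*$-algebras coincide and $C^*(X,T)$ is nuclear.
\end{thm}

\begin{proof}
Put $b(x)=(x,1,Tx)$ for $x\in U$. If $T^mx=T^ny$, then
\[
(x,m-n,y)=b(x)\cdots b(T^{m-1}x)\,b(T^{n-1}y)^{-1}\cdots b(y)^{-1}.
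\]
Cover the given compact set $C$ by finitely many sets $\mathcal U(W;m,n;W')$,
with $W$ and $W'$ relatively compact in $\dom T^m$ and $\dom T^n$. We obtain a
compact set $D\subset U$ and an integer $N$ such that each $\gamma\in C$ is a
unit or a product of at most $N$ factors $b(x)^{\pm1}$ with $x\in D$.

Let $0<\delta<1$. Choose a continuous function $\varphi:X\to[0,1-\delta]$ with
compact support in $U$ which equals $1-\delta$ on $D$. Consider the walk which,
from $x$, moves to $Tx$ with probability $\varphi(x)$ and otherwise stops for
good. The law of its final position is
\[
g(x,k,T^kx)=\varphi(x)\varphi(Tx)\cdots\varphi(T^{k-1}x)
\bigl(1-\varphi(T^kx)\bigr)\qquad(k\ge0,\ x\in\dom T^k),
\]
with $g=0$ elsewhere. The set $\{(x,k,T^kx):x\in\dom T^k\}$ is open. It is also
closed, because every $(x,k,y)\in G$ with $k\ge0$ has $x\in\dom T^k$. Hence $g$
is continuous. Summing over $k$ telescopes, and shows that $\|g^x\|_1=1$ and
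that the terms with $k\ge n$ have total mass at most $(1-\delta)^n$. For
$x\in U$, the definition gives
\begin{equation}\label{walk}
g^x=(1-\varphi(x))\,\delta_x+\varphi(x)\,b(x)g^{Tx},
\end{equation}
where $\delta_x$ is the point mass at $x$. Thus the quantity
$d(\gamma)=\|\gamma g^{s(\gamma)}-g^{r(\gamma)}\|_1$ satisfies
$d(b(x))\le2\delta$ for $x\in D$. Since $d(\gamma^{-1})=d(\gamma)$ and
$d(\gamma\gamma')\le d(\gamma)+d(\gamma')$, we have $d\le2N\delta$ on $C$.

To get compact support, discard the terms with $k\ge n$ and multiply by
$\psi\circ r$, where $\psi\in C_c(X)$, $0\le\psi\le1$ and $\psi=1$ on
$r(C)\cup s(C)$. The support of the $k$th remaining term lies over the compact
subset of $\dom T^k$ on which $x\in\operatorname{supp}\psi$ and
$x,\dots,T^{k-1}x\in\operatorname{supp}\varphi$. For $x\in r(C)\cup s(C)$, we
have changed $g^x$ by at most $(1-\delta)^n$ in norm. It suffices to take
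$\delta$ small and then $n$ large.
\end{proof}

\section{Markov shifts and Cuntz-Krieger algebras.}

Let $I$ be a nonempty set and let $A$ be a $(0,1)$-matrix indexed by
$I\times I$. We view the columns $A_i=\{j:A(j,i)=1\}$ as points of the compact
space $2^I$ of subsets of $I$. A base of this space is given by the compact open
sets
\[
C(E,F)=\{J\subset I: E\subset J,\ F\cap J=\emptyset\}
\qquad(E,F\subset I\text{ finite}).
\]
Let $\J_A$ be the set of those $J$ such that every neighborhood of $J$ contains
$A_i$ for infinitely many $i$. We fix a closed set $\J\subset2^I$ containing
$\J_A$. By compactness, if $C(E,F)$ does not meet $\J$, it contains $A_i$ for
only finitely many $i$. When $\J=\J_A$, the converse also holds.

\begin{defn}[Cf.\ \cite{ren}]
A \emph{path} is a word $i_1i_2\ldots$ in $I$, empty, finite or infinite, such
that $A(i_k,i_{k+1})=1$ for all consecutive letters. A \emph{terminal path} is
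an infinite path or a pair $(\alpha;J)$, where $\alpha$ is a finite path,
$J\in\J$, and $J$ contains the last letter of $\alpha$ if $\alpha$ is nonempty.
We denote by $X=X_{A,\J}$ the set of terminal paths and by $U_i$ the set of
those which begin with $i$. The shift $T$ is defined on $U=\bigcup_iU_i$ by
deleting the first letter.
\end{defn}

We assume that every $U_i$ is nonempty. This is the case when $A$ has no zero
rows. Put $J(x)=A_i$ for $x\in U_i$ and $J(x)=J$ for $x=(\emptyset;J)$. Then
$jx$ is a terminal path exactly when $j\in J(x)$, so that $T$ maps $U_j$
bijectively onto
\[
V_j=\{x\in X:j\in J(x)\}.
\]
For a finite word $\alpha$ and $W\subset X$, let $\alpha W$ be the set of
terminal paths $\alpha x$ with $x\in W$. We call \emph{cylinders} the sets
$\alpha X$ and $\alpha V_j$, and we give $X$ the topology generated by the
cylinders and their complements. This is the topology used in \cite{ren}. For
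completeness, we check that it has the required properties.

\begin{lem}\label{space}
The space $X$ is compact Hausdorff and $(X,T)$ is a SGDS.
\end{lem}

\begin{proof}
The cylinders separate points, so $X$ is Hausdorff. The bijection $x\mapsto ix$
from $V_i$ onto $U_i$ carries the trace of a cylinder $W$ to the cylinder $iW$.
Every cylinder meets $U_i$ in $\emptyset$, in $U_i$ or in such a set $iW$. Hence
this bijection is a homeomorphism.

Let $\omega$ be an ultrafilter on $X$. The words $\alpha$ such that
$\alpha X\in\omega$ are the finite prefixes of a single path. If this path is
infinite, call it $x$. If it is a finite path $\alpha$, let $J$ be the limit of
$J(z)$ as $\alpha z$ runs along $\omega$. It contains the last letter of
$\alpha$, if there is one. If $J$ were not in $\J$, it would have a neighborhood
$C(E,F)$ disjoint from $\J$. Then $\omega$ would contain the finite union of the
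sets $\alpha iX$ with $A_i\in C(E,F)$, hence one of them, contrary to the choice
of $\alpha$. So $x=(\alpha;J)$ is a terminal path. In both cases, a cylinder
belongs to $\omega$ if and only if it contains $x$; here one uses that
$\beta iX$ is either contained in $\beta V_j$ or disjoint from it. Thus $\omega$
converges to $x$.
\end{proof}

Let $G=G(X,T)$ and let $S_i\in C_c(G)$ be the characteristic function of the
compact open bisection $\{(ix,1,x):x\in V_i\}$. Then $S_iS_i^*=1_{U_i}$ and
$S_i^*S_i=1_{V_i}$. We put $X'=X\setminus\{(\emptyset;\emptyset)\}$, so that
$X'=X$ unless $\emptyset\in\J$. The domain and range of $T$ lie in $X'$, so the
groupoid $G'=G(X',T)$ is obtained from $G$ by removing at most one unit.

\begin{lem}\label{generate}
The $S_i$ and $1$ generate $C^*(X,T)$. The $S_i$ alone generate the closure of
$C_c(G')$ in $C^*(X,T)$.
\end{lem}

\begin{proof}
Write $S_\alpha=S_{i_1}\cdots S_{i_n}$ for $\alpha=i_1\ldots i_n$, and
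$S_\emptyset=1$. The functions $1_{\alpha X}=S_\alpha S_\alpha^*$, for $\alpha$
nonempty, and $1_{\alpha V_j}=S_\alpha S_j^*S_jS_\alpha^*$ separate points, and
their common zero set is $X\setminus X'$. By the Stone-Weierstrass theorem, they
generate $C_0(X')$, and with $1$ they generate $C(X)$. The products
$S_\alpha S_\beta^*$ are the characteristic functions of compact open bisections
which cover $G$. Hence every element of $C_c(G)$ [resp.\ $C_c(G')$] is a finite
sum of terms $hS_\alpha S_\beta^*$ with $h\in C(X)$ [resp.\ $h\in C_c(X')$].
Finally, $S_i\in C_c(G')$.
\end{proof}

\begin{defn}
An \emph{$(A,\J)$-family} on a Hilbert space $H$ is a family $s=(s_i)_{i\in I}$
of partial isometries whose projections $p_i=s_is_i^*$ and $q_i=s_i^*s_i$ satisfy
the following relations.
\begin{itemize}
\item[(CK1)] $q_iq_j=q_jq_i$.
\item[(CK2)] $p_ip_j=0$ for $i\ne j$.
\item[(CK3)] $q_jp_i=A(j,i)p_i$.
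\item[(CK4)] Whenever $C(E,F)$ does not meet $\J$, the projection
$q(E,F)=\prod_{j\in E}q_j\prod_{j\in F}(1-q_j)$ is the sum of the finitely many
$p_i$ such that $A_i\in C(E,F)$.
\end{itemize}
\end{defn}

For $\J=\J_A$, these are exactly the relations of Exel and Laca. The $S_i$
satisfy them for every $\J$. Indeed, (CK1--3) are immediate, and if $C(E,F)$
does not meet $\J$, then $\{x:J(x)\in C(E,F)\}$ is the union of the $U_i$ with
$A_i\in C(E,F)$.

The next lemma is the only place where we use (CK4).

\begin{lem}\label{atoms}
Let $s$ be an $(A,\J)$-family and let $\Lambda\subset I$ be finite. Let $e$ be a
nonzero minimal projection of the finite-dimensional commutative algebra
generated by $1$ and the $p_j,q_j$, $j\in\Lambda$. There is a point $y\in X$
such that
\[
p_je=1_{U_j}(y)\,e,\qquad q_je=1_{V_j}(y)\,e\qquad(j\in\Lambda).
\]
\end{lem}

\begin{proof}
If $p_ie\ne0$ for some $i\in I$, then any $y\in U_i$ will do. Indeed, for
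$j\in\Lambda$, the operators $p_je$ and $q_je$ are scalar multiples of $e$, and
we find the scalars by multiplying by $p_i$ and using (CK2) and (CK3).

Otherwise $p_ie=0$ for all $i\in I$. Put $E=\{j\in\Lambda:e\le q_j\}$ and
$F=\Lambda\setminus E$. Since $q(E,F)e=e\ne0$, the projection $q(E,F)$ is not a
finite sum of $p_i$'s. By (CK4), there is $J\in\J\cap C(E,F)$, and we take
$y=(\emptyset;J)$.
\end{proof}

\begin{thm}\label{universal}
Let $s$ be an $(A,\J)$-family on $H$. For every noncommutative
$*$-polynomial $w$,
\begin{equation}\label{norm}
\|w(s)\|\le\|w(S)\|_r.
\end{equation}
In particular, there is a unique unital representation of $C^*(X,T)$ on $H$
which sends $S_i$ to $s_i$ for all $i$.
\end{thm}

\begin{proof}
Let $\Lambda$ be the finite set of indices occurring in $w$. In what follows,
$i$ and $j$ range over $\Lambda$. For each minimal projection $e$, choose a
point $y_e$ as in Lemma~\ref{atoms}. Put
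\[
\tilde H=\bigoplus_e\ell^2(G_{y_e})\otimes eH,\qquad
t_i=\bigoplus_e\lambda_{y_e}(S_i)\otimes1,\qquad
\iota\xi=\sum_e\delta_{y_e}\otimes e\xi\quad(\xi\in H).
\]
Then $\|w(t)\|\le\|w(S)\|_r$. The map $\iota:H\to\tilde H$ is an isometry and,
by the choice of the points $y_e$,
\begin{equation}\label{iota}
t_it_i^*\iota=\iota p_i,\qquad t_i^*t_i\iota=\iota q_i.
\end{equation}
By (CK2) and (CK3), we have $s_i^*s_j=\delta_{ij}q_i$ and $q_js_i=A(j,i)s_i$,
and similarly for the $t_i$. Because the $s_i$ have orthogonal ranges, and so do
the $t_i$, the maps
\[
\Phi(R)=\sum_it_iRs_i^*\ \text{ on }B(H,\tilde H),\qquad
\Psi(R)=\sum_is_iRs_i^*\ \text{ on }B(H)
\]
have norm at most one.

Let $0<\rho<1$ and $\Delta=(1-\rho^2\sum_ip_i)^{1/2}$. The operator $\Delta$
commutes with the $q_j$, and $\Delta p_i=p_i\Delta=(1-\rho^2)^{1/2}p_i$. Define
the Poisson kernel $K=\sum_{n\ge0}\rho^n\Phi^n(\iota\Delta)$. It satisfies the
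following analogue of \eqref{walk}:
\begin{equation}\label{poisson}
K=\iota\Delta+\rho\sum_it_iKs_i^*.
\end{equation}
Multiply \eqref{poisson} by $t_j^*t_j$ on the left, or by $q_j$ on the right. In
both cases the first term becomes $\iota\Delta q_j$, by \eqref{iota}, and the
term of index $i$ is multiplied by $A(j,i)$. Hence
\begin{equation}\label{q}
t_j^*t_jK=Kq_j.
\end{equation}

\emph{$K$ is an isometry.} Grade $\tilde H$ by giving degree $k$ to the vectors
$\delta_{(x,k,y_e)}\otimes\xi$. The range of $\iota$ has degree $0$ and each
$t_i$ raises the degree by one. So the range of $K$ lies in degrees $\ge0$, and
the terms on the right of \eqref{poisson} have pairwise orthogonal ranges. Using
\eqref{q}, we get
\[
K^*K=\Delta^2+\rho^2\sum_is_iK^*t_i^*t_iKs_i^*
=1-\rho^2\Psi(1)+\rho^2\Psi(K^*K).
\]
Thus $K^*K-1=\rho^2\Psi(K^*K-1)$, which forces $K^*K=1$.

\emph{$K$ almost intertwines $s$ and $t$.} Multiply \eqref{poisson} by $t_i^*$
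on the left, or by $s_i$ on the right. By \eqref{iota} and \eqref{q},
\[
t_i^*K-\rho Ks_i^*=t_i^*\iota p_i\Delta,\qquad
Ks_i-\rho t_iK=\iota\Delta p_is_i.
\]
Both right-hand sides have norm at most $(1-\rho^2)^{1/2}$. Therefore
$t_i^*K-Ks_i^*$ and $t_iK-Ks_i$ tend to $0$ in norm as $\rho\to1$. By induction
on the length of a monomial, so does $w(t)K-Kw(s)$. Hence
\[
\|w(s)\|=\|Kw(s)\|\le\|w(t)\|+o(1),
\]
and \eqref{norm} follows.

The reduced norm is dominated by the full norm. So \eqref{norm} shows that
$w(S)\mapsto w(s)$ is a well-defined contractive $*$-homomorphism on the unital
$*$-subalgebra of $C^*(X,T)$ generated by the $S_i$. This subalgebra is dense by
Lemma~\ref{generate}.
\end{proof}

We now recover the statements of \cite{ren}. Assume that $A$ has no zero rows,
and write $(X_A,T_A)$ for the system given by $\J=\J_A$. Exel and Laca define
$\tilde O_A$ as the universal unital C$^*$-algebra for their relations, and
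$O_A$ as the subalgebra generated by the partial isometries alone.

\begin{cor}[{\cite[4.6 and 4.8]{ren}}]
The map which matches the generators is an isomorphism from $\tilde O_A$ onto
$C^*(X_A,T_A)$. It carries $O_A$ onto
\begin{enumerate}
\item $C^*(X_A,T_A)$ if $\emptyset\notin\J_A$;
\item $C^*(X_A\setminus\{(\emptyset;\emptyset)\},T_A)$ if $\emptyset\in\J_A$.
\end{enumerate}
All these algebras are nuclear.
\end{cor}

\begin{proof}
The $S_i$ satisfy the relations, and the first assertion is
Theorem~\ref{universal}. By Lemma~\ref{generate}, the image of $O_A$ is the
closure of $C_c(G')$. The regular representations of $G$ at the points of $X'$
restrict to those of $G'$, and the remaining one, if any, vanishes on $C_c(G')$.
So the reduced norms of $G$ and $G'$ agree on $C_c(G')$. By
Theorem~\ref{amenable}, the full norms agree too and the algebras are nuclear.
\end{proof}

\begin{cor}[{\cite[4.5]{ren}}]
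Let $(s_i)$ be nonzero partial isometries on $H$ which satisfy {\rm(CK1--3)},
and let
\[
\J=\{J\subset I: q(E,F)\ne0\text{ whenever }J\in C(E,F)\}.
\]
There is a unique unital representation of $C^*(X_{A,\J},T)$ on $H$ which sends
$S_i$ to $s_i$ for all $i$.
\end{cor}

\begin{proof}
The set $\J$ is closed. It contains every column, since $q(E,F)p_i=p_i\ne0$ when
$A_i\in C(E,F)$. Hence it contains $\J_A$. If $q(E,F)\ne0$, there is a character
$\chi$ of the algebra generated by $1$ and the $q_j$ with $\chi(q(E,F))=1$, and
then $\{j:\chi(q_j)=1\}$ belongs to $\J\cap C(E,F)$. Thus, when $C(E,F)$ does
not meet $\J$, both sides of (CK4) are zero. Theorem~\ref{universal} applies.
\end{proof}

Let us finally observe that, for Markov shifts, the Poisson kernel also gives
the C$^*$-algebraic conclusions of Theorem~\ref{amenable} without any appeal to
amenability. Applying \eqref{norm} in a faithful representation of $C^*(X,T)$
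shows that the full and reduced norms agree. Next, let $\pi$ be a representation
of a C$^*$-algebra $B$ on $H$ which commutes with the $s_i$. It commutes with
the projections $e$, and both $\iota$ and $K$ intertwine it with
$\bigoplus_e1\otimes\pi|_{eH}$. The same proof then gives, for $*$-polynomials
$w_k$ and elements $a_k\in B$,
\[
\Bigl\|\sum_kw_k(s)\pi(a_k)\Bigr\|
\le\Bigl\|\sum_kw_k(S)\otimes a_k\Bigr\|_{\min}.
\]
So the maximal and minimal norms on $C^*(X,T)\odot B$ coincide, and $C^*(X,T)$
is nuclear.

\end{document}
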